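\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\diam}{\operatorname{diam}}

\title{A multiple-birth approach to the Mayer expansion for gases with many-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Mayer expansion for continuous gases with many-body interactions of infinite range and without hard core. One step of a multiple birth-and-death dynamics is shown to be a contraction in a weighted space of quasi-observables. This gives convergence of the Mayer and virial series for repulsive potentials with the optimal power decay, and for the Lennard-Jones gas with three-body forces. We also construct a bounded, non-negative, integrable three-body potential whose Mayer series has zero radius of convergence.
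\end{abstract}

\section{Introduction}

The Mayer expansion represents the pressure of a classical gas as a power series in the activity. For pair interactions its convergence has been understood since the work of Groeneveld, Penrose and Ruelle, see \cite{Pen,R69}. Stability and integrability of the Mayer function suffice. In particular, for a non-negative potential integrability is the only requirement. Later work improved the radius of convergence \cite{PY} and enlarged the interval of activities free of phase transitions \cite{MP,GJMPPS}. All of these results concern pair potentials.

Real gases also have many-body forces, the best known being the three-body force of Axilrod and Teller \cite{AT}. On a lattice, absolutely summable many-body potentials were treated in \cite{GMS}, and sharp results for hypergraphs appeared in \cite{GMPST,BB}. In the continuum the problem goes back to \cite{Gre,Mor}. The general convergence theorems known to us assume a finite range \cite{RS} or a hard core \cite{PS}. We also recall, but cannot cite precisely, a recent zero-free disc of Helmuth, Pappik and Perkins for repulsive many-body potentials of finite range. To our knowledge two questions have remained open. Does the Mayer series converge without a hard core and without a finite range? Is integrability enough for repulsive potentials, as it is for pair interactions?

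Our starting point is an idea of Finkelshtein, Kondratiev, Kutoviy and Zhizhina \cite{FKKZ}. To construct the Glauber dynamics for a non-negative pair potential, they replaced the generator by a finite step in which many particles die and are born together. They showed that this step is a contraction in a weighted $L^1$-space of functions on finite configurations.

For many-body forces the difference between one birth and many births is decisive. Take a three-body potential that decays like the power $-s$ of the diameter, and a tight cluster of $n$ particles. A single birth inside the cluster changes the energy in a region of volume of order $n^{d/s}$. This is unbounded in $n$, and only one factor of the activity is available to pay for it. The birth of the whole cluster affects a volume of order $n^{2d/s}$ and brings $n$ factors of the activity. For $s>2d$ these factors prevail. We therefore use the longest possible step, in which the whole configuration is renewed. Its dual is the operator of the Mayer--Montroll equations \cite{MM}.

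In this paper we answer the first question positively and the second negatively. Theorems~\ref{th-main} and~\ref{th-limit} give a zero-free disc independent of the volume, and convergence of the Mayer and virial series. They apply to all non-negative potentials whose $n$-body terms decay faster than the power $-(n-1)d$ of the diameter, and this exponent is optimal. They also apply to summable potentials of both signs with a sufficiently repulsive core, such as the Lennard-Jones potential with a damped Axilrod--Teller term. Theorem~\ref{th-div} gives a non-negative integrable three-body potential with a divergent Mayer series.

Several other ideas are borrowed. The weights are in the spirit of Ruelle's superstability estimates \cite{R70}. The random opening of bonds is of Fortuin--Kasteleyn type, with the probabilities $1-e^{-|\phi|}$ that appear in \cite{PY}. The counterexample uses the Kac limit \cite{LP66} and Bernstein's inequality as in \cite{PM}. Zeros close to the origin for hypergraphs were found in \cite{Zha}. We do not optimize constants. Our stability assumption is stronger than ordinary stability when the potential has an attractive part, so for pair potentials we do not supersede the classical theorem.

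\section{Description of model}

\subsection{General facts and notations}

Let $\Gamma_0$ be the space of finite subsets of $\R^d$, $d\ge1$, and let $\Gamma_\Lambda$ consist of those contained in a Borel set $\Lambda$. We write $|\xi|$ for the cardinality of $\xi\in\Gamma_0$ and $|\Lambda|$ for the volume of $\Lambda$. The Lebesgue--Poisson measure $\lambda$ is given by
\[
\int_{\Gamma_0}G\,d\lambda=G(\emptyset)+\sum_{n\ge1}\frac1{n!}\int_{(\R^d)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
Integrals against $\lambda$ are over $\Gamma_0$ unless stated otherwise. The $K$-transform and its inverse are
\[
(KG)(\gamma)=\sum_{\zeta\subset\gamma}G(\zeta),\qquad
(K^{-1}F)(\zeta)=\sum_{\gamma\subset\zeta}(-1)^{|\zeta\setminus\gamma|}F(\gamma).
\]
The following two identities are standard, see \cite{R69,KK}.

\begin{lemma}\label{lem-int}
For non-negative or integrable functions $F$ and $h$,
\begin{align}
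\int\sum_{\xi\subset\eta}F(\xi,\eta\setminus\xi)\,\lambda(d\eta)&=\iint F(\xi,\eta)\,\lambda(d\xi)\lambda(d\eta),\label{minlos}\\
\int\sum_{\mathcal T}\prod_{\tau\in\mathcal T}h(\tau)\,\lambda(d\eta)&=\exp\int_{\Gamma_0\setminus\{\emptyset\}}h\,d\lambda,\label{expo}
\end{align}
where $\mathcal T$ runs over the partitions of $\eta$ into non-empty sets.
\end{lemma}

Let $Q_i=i+[0,1)^d$ for $i\in\mathbb Z^d$. For $m\ge1$ put
\[
S_m(\xi)=\sum_{i\in\mathbb Z^d}|\xi\cap Q_i|^m .
\]
This function increases with $\xi$ and with $m$, and $S_1(\xi)=|\xi|$. By convexity,
\begin{equation}\label{quasi}
S_m(\omega\cup\zeta)\le2^{m-1}\bigl(S_m(\omega)+S_m(\zeta)\bigr).
\end{equation}

\subsection{Gases with many-body interactions}

A \emph{potential} is a measurable function $\phi:\Gamma_0\to(-\infty,+\infty]$ with $\phi(\sigma)=0$ for $|\sigma|\le1$. The inverse temperature is included in $\phi$. The potential has \emph{order at most $N$} if $\phi(\sigma)=0$ for $|\sigma|>N$. With $\phi^\pm$ the positive and negative parts of $\phi$, we set
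\[
H(\xi)=\sum_{\sigma\subset\xi}\phi(\sigma),\qquad H^\pm(\xi)=\sum_{\sigma\subset\xi}\phi^\pm(\sigma),\qquad p(\sigma)=1-e^{-|\phi(\sigma)|}.
\]
The energy needed to add $\omega$ to a disjoint configuration $\gamma$ is
\[
E(\omega\,|\,\gamma)=\sum_{\sigma\subset\omega\cup\gamma,\ \sigma\cap\omega\ne\emptyset}\phi(\sigma),
\]
so that $H(\omega\cup\gamma)=E(\omega|\gamma)+H(\gamma)$. For bounded $\Lambda$ and $z\in\mathbb C$ we define
\begin{equation}\label{def-r}
r_\Lambda(\omega)=\one_{\Gamma_\Lambda}(\omega)\int_{\Gamma_\Lambda}z^{|\omega|+|\gamma|}e^{-H(\omega\cup\gamma)}\lambda(d\gamma),\qquad Z_\Lambda(z)=r_\Lambda(\emptyset).
\end{equation}
Thus $Z_\Lambda$ is the partition function. Where it does not vanish, $k_\Lambda=r_\Lambda/Z_\Lambda$ is the correlation function.

We use two conditions, each depending on a number $m\ge1$. The first says that the interaction remains stable when the attraction is doubled, and superstable if $m>1$.

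\medskip\noindent
$(\mathrm A_m)$ There are $a>0$ and $B\ge0$ such that for all $\xi\in\Gamma_0$
\[
\tfrac12H^+(\xi)-H^-(\xi)\ge aS_m(\xi)-B|\xi| .
\]

The second bounds the amount of space with which a configuration interacts. Given a non-negative $u\in L^1(\R^d)$, possibly zero, put
\[
U_\xi(y)=\sum_{x\in\xi}u(x-y),\qquad \cN(\xi)=\{y\in\R^d\mid U_\xi(y)>1\}.
\]
The set $\cN(\xi)$ increases with $\xi$, and $|\cN(\xi)|\le\|u\|_1|\xi|$.

\medskip\noindent
$(\mathrm B_m)$ There are such a function $u$, a constant $C_0>0$ and numbers $\beta_l>0$ with $\sum_{l\ge1}l\beta_l<\infty$, such that for all $\xi\in\Gamma_0$ and $l\ge1$
\[
\int_{\Gamma_{\R^d\setminus\cN(\xi)}\setminus\{\emptyset\}}C_0^{|\tau|}\sum_{\sigma\subset\xi,\ |\sigma|=l}p(\sigma\cup\tau)\,\lambda(d\tau)\le\beta_lS_m(\xi).
\]
In this case we write
\begin{equation}\label{kappa}
\kappa=\|u\|_1+C_0^{-1}\sum_{l\ge1}l\beta_l .
\end{equation}

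Let $\bar p(i_1,\dots,i_n)$ be the supremum of $p(\{x_1,\dots,x_n\})$ over distinct points $x_j\in Q_{i_j}$. We call a potential of order at most $N$ \emph{summable} if
\begin{equation}\label{summable}
\sup_{i_1}\sum_{i_2,\dots,i_n}\bar p(i_1,\dots,i_n)<\infty,\qquad 2\le n\le N.
\end{equation}

\begin{proposition}\label{prop-cond}
\begin{enumerate}
\item Suppose that, for a non-negative $u\in L^1(\R^d)$ with $\|u\|_1>0$,
\begin{equation}\label{star}
p(\sigma)\le\prod_{x\in\sigma\setminus\{y\}}u(x-y)\qquad\text{for all }\sigma\in\Gamma_0,\ y\in\sigma .
\end{equation}
Then $(\mathrm B_1)$ holds with $C_0=\|u\|_1^{-1}$ and $\kappa=(1+e(e-1))\|u\|_1$.
\item A summable potential of order at most $N$ satisfies $(\mathrm B_{N-1})$.
\item If $\phi\ge0$, then $(\mathrm A_1)$ holds with any $a=B>0$. If, in addition, $\phi\ge c>0$ on all $n$-point sets of sufficiently small diameter, then $(\mathrm A_n)$ holds.
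\item Let $\phi$ be summable, of order at most $N$ and bounded below. If $\phi(\{x,y\})\ge c|x-y|^{-s}$ for small $|x-y|$, where $c>0$ and $s>(N-1)d$, then $(\mathrm A_{N-1})$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\tau=\{y_1,\dots,y_j\}$ with $U_\xi(y_1)\le1$. By \eqref{star} with $y=y_1$,
\[
\sum_{\sigma\subset\xi,\,|\sigma|=l}p(\sigma\cup\tau)\le\frac{U_\xi(y_1)^l}{l!}\prod_{i=2}^ju(y_i-y_1)\le\frac{U_\xi(y_1)}{l!}\prod_{i=2}^ju(y_i-y_1).
\]
The integral of the right side over $y_1,\dots,y_j$ is $\|u\|_1^j|\xi|/l!$. Multiplying by $C_0^j/j!$ and summing over $j\ge1$ gives $\beta_l=(e-1)/l!$.

2. Write $n_i=|\xi\cap Q_i|$. The inequality $n_{i_1}\cdots n_{i_l}\le l^{-1}(n_{i_1}^l+\dots+n_{i_l}^l)$, the symmetry of $\bar p$ and \eqref{summable} give
\begin{equation}\label{amgm}
\sum_{i_1,\dots,i_n}\bar p(i_1,\dots,i_n)\,n_{i_1}\cdots n_{i_l}\le\mathrm{const}\cdot S_l(\xi),\qquad 1\le l\le n\le N.
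\end{equation}
In $(\mathrm B_{N-1})$ only $l\le N-1$ occurs, so we may take $u=0$ and $C_0=1$.

3. The first assertion is immediate. For the second, divide each $Q_i$ into a fixed number $T$ of sufficiently small cubes. One of them contains at least $n_i/T$ points. Hence $H(\xi)\ge c\sum_i\binom{\lceil n_i/T\rceil}{n}$, which implies $(\mathrm A_n)$.

4. Since $\phi$ is bounded below, $\phi^-\le\mathrm{const}\cdot p$. Thus $H^-\le c_1S_N$ by \eqref{amgm}. If $n_i$ is large, divide $Q_i$ into $\lfloor(n_i/2)^{1/d}\rfloor^d$ equal cubes. At least $n_i/2$ pairs of points share a cube, and each such pair has energy at least $\mathrm{const}\cdot n_i^{s/d}$. Hence $H^+(\xi)\ge c_2S_{1+s/d}(\xi)-c_3|\xi|$ with $c_2>0$. Since $1+s/d>N$, the claim follows.
\end{proof}

\section{Construction and properties of the multiple-birth operator}

\subsection{Description of the step}

For a non-negative pair potential, the step of length $\delta$ in \cite{FKKZ} removes each particle with probability $\delta$ and creates a group of new ones. At $\delta=1$ the formula for its $K$-image becomes
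\[
(\hat P_1G)(\zeta)=\int z^{|\omega|}G(\omega)\prod_{y\in\zeta}\Bigl(e^{-\sum_{x\in\omega}\phi(\{x,y\})}-1\Bigr)\lambda(d\omega).
\]
We include the energy of the newborn group itself and allow an arbitrary potential. Put
\begin{equation}\label{def-M}
M(\omega,\zeta)=\bigl(K^{-1}e^{-E(\omega|\cdot)}\bigr)(\zeta)=\sum_{\gamma\subset\zeta}(-1)^{|\zeta\setminus\gamma|}e^{-E(\omega|\gamma)},
\end{equation}
and consider the mutually dual mappings
\begin{align*}
(\hat PG)(\zeta)&=\int z^{|\omega|}G(\omega)M(\omega,\zeta)\,\lambda(d\omega),\\
(\hat P^*k)(\omega)&=z^{|\omega|}\int M(\omega,\zeta)k(\zeta)\,\lambda(d\zeta).
\end{align*}
Since $M(\emptyset,\zeta)=\one_{\{\emptyset\}}(\zeta)$, we have $(\hat P^*k)(\emptyset)=k(\emptyset)$.

For many-body potentials $M$ is no longer a product over the points of $\zeta$. We compare it with a probability instead. Declare each set $\sigma\subset\omega\cup\zeta$ \emph{open} with probability $p(\sigma)$, independently of the others. Let $\mathcal C$ be the event that every point of $\zeta$ lies in an open set which meets $\omega$, and put $q(\omega,\zeta)=\mathbb P(\mathcal C)$.

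\begin{proposition}\label{prop-cancel}
For every potential and all disjoint $\omega,\zeta\in\Gamma_0$,
\[
|M(\omega,\zeta)|\le q(\omega,\zeta)\sum_{\gamma\subset\zeta}e^{-E(\omega|\gamma)} .
\]
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the family of subsets of $\omega\cup\zeta$ that meet $\omega$. For $\gamma\subset\zeta$, call $\sigma\in\mathcal F$ \emph{forbidden for $\gamma$} in either of two cases:
\[
\phi(\sigma)>0\ \text{ and }\ \sigma\subset\omega\cup\gamma,\qquad\text{or}\qquad\phi(\sigma)<0\ \text{ and }\ \sigma\not\subset\omega\cup\gamma .
\]
Let $D_\gamma$ be the event that no set forbidden for $\gamma$ is open. With $A=\exp\sum_{\sigma\in\mathcal F}\phi^-(\sigma)$ we have
\[
A\,\mathbb P(D_\gamma)=e^{-E(\omega|\gamma)} .
\]
Therefore
\[
M(\omega,\zeta)=A\;\mathbb E\sum_{\gamma\subset\zeta}(-1)^{|\zeta\setminus\gamma|}\one_{D_\gamma}.
\]

If $\mathcal C$ fails, some $y\in\zeta$ lies in no open member of $\mathcal F$. Then $\one_{D_\gamma}=\one_{D_{\gamma\cup\{y\}}}$ for all $\gamma\subset\zeta\setminus\{y\}$, and the alternating sum vanishes. Hence
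\[
|M(\omega,\zeta)|\le A\sum_{\gamma\subset\zeta}\mathbb P(D_\gamma\cap\mathcal C).
\]
The event $\mathcal C$ is increasing. Conditioning on $D_\gamma$ closes certain sets and leaves the law of the others unchanged. Thus $\mathbb P(D_\gamma\cap\mathcal C)\le\mathbb P(D_\gamma)\mathbb P(\mathcal C)$, which proves the statement.
\end{proof}

The next proposition integrates this probability over $\zeta$.

\begin{proposition}\label{prop-cover}
Let $(\mathrm B_m)$ hold and let $0<c\le C_0$. Then for every $\omega\in\Gamma_0$
\begin{equation}\label{cover}
\int q(\omega,\zeta)\,c^{|\zeta|}e^{-c\kappa S_m(\omega\cup\zeta)}\lambda(d\zeta)\le1 .
\end{equation}
\end{proposition}

\begin{proof}
On the event $\mathcal C$ we exhaust $\zeta$ by layers. Put $\xi_{-1}=\emptyset$ and $\xi_0=\omega$. Given $\xi_{n-1}$, let
\[
\alpha_n=(\zeta\setminus\xi_{n-1})\cap\cN(\xi_{n-1}).
\]
Call a non-empty set $\tau\subset\zeta\setminus\xi_{n-1}$ a \emph{candidate} if it is disjoint from $\cN(\xi_{n-1})$ and $\sigma\cup\tau$ is open for some $\sigma\subset\xi_{n-1}$ with $|\sigma|\ge n$. Choose a maximal family $\mathcal T_n$ of pairwise disjoint candidates. Let $\theta_n$ be its union, and put $\xi_n=\xi_{n-1}\cup\alpha_n\cup\theta_n$.

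Let $\eta$ be an open set which meets $\omega$. We claim that
\begin{equation}\label{claim}
\eta\not\subset\xi_{n-1}\quad\Longrightarrow\quad|\eta\cap\xi_{n-1}|\ge n\ \text{ and }\ \eta\cap(\alpha_n\cup\theta_n)\ne\emptyset .
\end{equation}
The first conclusion is clear for $n=1$. It implies the second. Indeed, either $\eta\setminus\xi_{n-1}$ meets $\cN(\xi_{n-1})$, and hence $\alpha_n$, or it is a candidate and meets $\theta_n$ by maximality. The two conclusions for $n$ give the first one for $n+1$, so \eqref{claim} follows by induction.

By \eqref{claim}, on $\mathcal C$ each layer is non-empty until $\zeta$ is exhausted. So $\xi_L=\omega\cup\zeta$ whenever $L\ge|\zeta|$. Moreover, the points of $\zeta$ in $\cN(\xi_{n-2})$ already belong to $\xi_{n-1}$. Therefore
\[
\alpha_n\subset\cN_n:=\cN(\xi_{n-1})\setminus\cN(\xi_{n-2}).
\]

Define
\[
h_n(\xi,\tau)=\one_{\{\tau\cap\cN(\xi)=\emptyset\}}\sum_{\sigma\subset\xi,\ |\sigma|\ge n}p(\sigma\cup\tau).
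\]
Fix the sets $\alpha_n$ and the families $\mathcal T_n$. The open sets $\sigma\cup\tau$ that correspond to different pairs $(n,\tau)$ are different. Indeed, $n$ is the last layer met by $\sigma\cup\tau$, and $\tau$ is its part in that layer. A union bound and independence now give, for $|\zeta|\le L$,
\begin{equation}\label{union}
q(\omega,\zeta)\le\sum_{\alpha_1,\theta_1,\dots,\alpha_L,\theta_L}\ \prod_{n=1}^L\Bigl(\one_{\{\alpha_n\subset\cN_n\}}\sum_{\mathcal T_n}\prod_{\tau\in\mathcal T_n}h_n(\xi_{n-1},\tau)\Bigr).
\end{equation}
Here the outer sum is over decompositions of $\zeta$ into $2L$ disjoint, possibly empty sets, and $\mathcal T_n$ runs over the partitions of $\theta_n$.

Put
\[
v_n=c|\cN_n|+\frac c{C_0}\,S_m(\xi_{n-1})\sum_{l\ge n}\beta_l .
\]
This number depends only on the layers preceding the $n$th. By \eqref{expo} and $(\mathrm B_m)$,
\begin{equation}\label{layer}
\iint c^{|\alpha_n|+|\theta_n|}\one_{\{\alpha_n\subset\cN_n\}}\sum_{\mathcal T_n}\prod_{\tau\in\mathcal T_n}h_n(\xi_{n-1},\tau)\,\lambda(d\alpha_n)\lambda(d\theta_n)\le e^{v_n}.
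\end{equation}
The sets $\cN_n$ are disjoint and contained in $\cN(\omega\cup\zeta)$. Hence \eqref{kappa} gives $\sum_nv_n\le c\kappa S_m(\omega\cup\zeta)$, so the exponential in \eqref{cover} is at most $\prod_ne^{-v_n}$.

Insert this bound and \eqref{union} into the integral \eqref{cover}, restricted to $|\zeta|\le L$. Then drop the restriction and use \eqref{minlos} to integrate over the layers separately, starting from the last. By \eqref{layer}, each layer contributes a factor at most $1$. Letting $L\to\infty$ completes the proof.
\end{proof}

\subsection{Contraction property and absence of zeros}

In the rest of this section $(\mathrm A_m)$ and $(\mathrm B_m)$ hold with the same $m$. We set
\begin{equation}\label{z0}
C=\frac1{1+e^B}\min\Bigl\{C_0,\frac a{2^m\kappa}\Bigr\},\qquad z_0=e^{-B}C,
\end{equation}
and introduce the weight
\[
W(\xi)=C^{|\xi|}\exp\Bigl\{-\tfrac12H^+(\xi)-\tfrac a2S_m(\xi)\Bigr\}.
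\]
Let $\mathcal L=L^1(\Gamma_0,W\lambda)$. Let $\mathcal K$ be the Banach space of measurable functions $k$ such that $|k|\le\mathrm{const}\cdot W$ everywhere, with the least constant as the norm.

\begin{proposition}\label{prop-contr}
For every $\omega\in\Gamma_0$,
\begin{equation}\label{contr}
\int|M(\omega,\zeta)|\,W(\zeta)\,\lambda(d\zeta)\le z_0^{-|\omega|}W(\omega).
\end{equation}
Consequently, for $|z|\le z_0$ the mappings $\hat P$ and $\hat P^*$ are contractions in $\mathcal L$ and $\mathcal K$, respectively. On the subspace of $\mathcal K$ where $k(\emptyset)=0$, the norm of $\hat P^*$ is at most $|z|/z_0$.
\end{proposition}

\begin{proof}
Write $H=\frac12H^++(\frac12H^+-H^-)$. By $(\mathrm A_m)$ and the superadditivity of $H^+$,
\begin{equation}\label{lower}
H(\omega\cup\gamma)\ge\tfrac12H^+(\omega)+\tfrac12H^+(\gamma)+aS_m(\omega)-B|\omega|-B|\gamma| .
\end{equation}
We may assume $H^+(\zeta)<\infty$, since otherwise $W(\zeta)=0$. For $\gamma\subset\zeta$ we have $H(\gamma)\le H^+(\gamma)\le H^+(\zeta)$. Subtracting $H(\gamma)$ from \eqref{lower} gives
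\[
E(\omega|\gamma)\ge\tfrac12H^+(\omega)-\tfrac12H^+(\zeta)+aS_m(\omega)-B|\omega|-B|\gamma| .
\]
Put $c=(1+e^B)C$. By Proposition~\ref{prop-cancel} and the binomial formula,
\[
|M(\omega,\zeta)|\,W(\zeta)\le z_0^{-|\omega|}W(\omega)\;q(\omega,\zeta)\,c^{|\zeta|}e^{-\frac a2(S_m(\omega)+S_m(\zeta))}.
\]
By \eqref{quasi} and \eqref{z0}, the last exponential is at most $e^{-c\kappa S_m(\omega\cup\zeta)}$, and $c\le C_0$. Proposition~\ref{prop-cover} now gives \eqref{contr}. The remaining assertions follow from \eqref{contr} and Fubini's theorem.
\end{proof}

For a Borel set $\Lambda$, bounded or not, put $T_\Lambda k=\one_{\Gamma_\Lambda}\hat P^*k$. Let $|z|<z_0$. By Proposition~\ref{prop-contr}, $T_\Lambda$ is a strict contraction on each set $\{k\in\mathcal K\mid k(\emptyset)=\mathrm{const}\}$. It therefore has exactly one fixed point $f_\Lambda$ with $f_\Lambda(\emptyset)=1$, and every fixed point $k$ equals $k(\emptyset)f_\Lambda$. Moreover,
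\begin{equation}\label{iter}
\|f_\Lambda\|\le1,\qquad\bigl\|f_\Lambda-T_\Lambda^n\one_{\{\emptyset\}}\bigr\|\le(|z|/z_0)^n .
\end{equation}

We can now prove the main result.

\begin{theorem}\label{th-main}
Let $(\mathrm A_m)$ and $(\mathrm B_m)$ hold for some $m\ge1$, and let $z_0$ be given by \eqref{z0}. Then for every bounded Borel set $\Lambda$ and all complex $|z|<z_0$,
\[
Z_\Lambda(z)\ne0,\qquad|k_\Lambda(\omega)|\le(e^B|z|)^{|\omega|}e^{-H^+(\omega)/2},\quad\omega\in\Gamma_0 .
\]
\end{theorem}

\begin{proof}
By \eqref{lower}, $|r_\Lambda|\le\exp\{e^B|z||\Lambda|\}\,W$. Thus $r_\Lambda\in\mathcal K$, and the same holds with $|z|$ in place of $z$. By \eqref{def-M},
\[
e^{-H(\omega\cup\gamma)}=e^{-H(\gamma)}\sum_{\zeta\subset\gamma}M(\omega,\zeta).
\]
Substituting this into \eqref{def-r} and applying \eqref{minlos}, we get $r_\Lambda=T_\Lambda r_\Lambda$. The integrals converge absolutely by \eqref{contr}. Hence $r_\Lambda=Z_\Lambda f_\Lambda$.

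On the other hand, \eqref{minlos} also gives
\[
\int(-1)^{|\omega|}r_\Lambda(\omega)\,\lambda(d\omega)=\int_{\Gamma_\Lambda}z^{|\xi|}e^{-H(\xi)}\sum_{\omega\subset\xi}(-1)^{|\omega|}\,\lambda(d\xi)=1 .
\]
So $r_\Lambda$ is not identically zero. Therefore $Z_\Lambda(z)\ne0$ and $k_\Lambda=f_\Lambda$. Finally, the equation $f_\Lambda=T_\Lambda f_\Lambda$, together with \eqref{contr} and \eqref{iter}, yields $|k_\Lambda(\omega)|\le(|z|/z_0)^{|\omega|}W(\omega)$. This implies the stated bound.
\end{proof}

\subsection{Infinite-volume limit}

Put $k=f_{\R^d}$.

\begin{theorem}\label{th-limit}
Under the assumptions of Theorem~\ref{th-main} the following hold.
\begin{enumerate}
\item If $\Lambda_j$ are bounded and $\one_{\Lambda_j}\to1$ pointwise, then $k_{\Lambda_j}(\omega)\to k(\omega)$ for all $\omega$ and $|z|<z_0$. The limit is holomorphic in $z$.
\item If $\phi$ is translation invariant, then along growing cubes
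\[
\frac1{|\Lambda|}\log Z_\Lambda(z)\to\sum_{n\ge1}b_nz^n,\quad|z|<z_0,\qquad\text{where }|b_n|\le\frac{e^B}{n\,z_0^{n-1}} .
\]
The virial series converges for densities of modulus less than $z_0/(4+4e^B)$.
\item If $\phi\ge0$ and $0<z<z_0$, there is at most one Gibbs measure.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By \eqref{contr}, dominated convergence and induction on $n$, the functions $T^n_{\Lambda_j}\one_{\{\emptyset\}}$ converge pointwise to $T^n_{\R^d}\one_{\{\emptyset\}}$. All of them are holomorphic in $z$. It remains to use \eqref{iter}, which is uniform in $\Lambda$.

2. Put $\rho(z)=k(\{0\})$. We have
\[
z\,\frac d{dz}\log Z_\Lambda(z)=\int_\Lambda k_{\Lambda-x}(\{0\})\,dx .
\]
The integrand is bounded by $e^B|z|$. By part 1, it is close to $\rho(z)$ when $x$ is far from the complement of $\Lambda$. Hence $|\Lambda|^{-1}\log Z_\Lambda(z)\to\int_0^z\rho(t)\,dt/t$. Cauchy's inequality for $\rho(z)/z=\sum_nnb_nz^{n-1}$ gives the bound on $b_n$.

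For the virial series we argue as in \cite{LP64}. Since $b_1=1$, the Schwarz lemma gives $|\rho(z)-z|\le(1+e^B)|z|^2/z_0$. On the circle $|z|=r:=z_0/(2+2e^B)$ this is at most $r/2$. By Rouch\'e's theorem, $\rho$ has a holomorphic inverse on the disc of radius $r/2$, with values in $\{|z|<r\}$. The pressure is thus a holomorphic function of the density in that disc.

3. By the Georgii--Nguyen--Zessin identity, a Gibbs measure $\mu$ has the correlation function
\[
k_\mu(\omega)=z^{|\omega|}\int e^{-E(\omega|\gamma)}\mu(d\gamma)\le z^{|\omega|}e^{-H(\omega)}.
\]
By \eqref{lower}, $k_\mu\in\mathcal K$. For bounded $\Lambda$, the definition of a correlation function and \eqref{def-M} give
\[
\int e^{-E(\omega|\gamma\cap\Lambda)}\mu(d\gamma)=\int_{\Gamma_\Lambda}M(\omega,\zeta)k_\mu(\zeta)\,\lambda(d\zeta).
\]
Let $\Lambda\uparrow\R^d$, using monotone convergence on the left and \eqref{contr} on the right. We obtain $k_\mu=\hat P^*k_\mu$, so $k_\mu=k$. A correlation function bounded by $z^{|\omega|}$ determines the measure \cite{KK}.
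\end{proof}

Combining these theorems with Proposition~\ref{prop-cond}, we obtain the following.

\begin{corollary}\label{cor}
The conclusions of Theorems~\ref{th-main} and~\ref{th-limit} hold in each of the following cases.
\begin{enumerate}
\item $\phi\ge0$ satisfies \eqref{star}. The order of $\phi$ may be infinite, and $z_0\ge(100\|u\|_1)^{-1}$.
\item $\phi\ge0$ is summable, has order at most $N$, and is bounded below by a positive constant on all $n$-point sets of small diameter, for some $n\ge N-1$.
\item $\phi$ is as in part 4 of Proposition~\ref{prop-cond}.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case take $m=1$ and $a=B=1/2$. Then \eqref{z0} gives
\[
z_0^{-1}=4\sqrt e\,(1+\sqrt e)\,(1+e(e-1))\,\|u\|_1<100\|u\|_1 .
\]
In the other two cases take $m=N-1$.
\end{proof}

The first case contains every non-negative potential with
\[
p(\sigma)\le c^{|\sigma|-1}(1+\diam\sigma)^{-(|\sigma|-1)s},\qquad s>d,
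\]
as one sees by taking $u(x)=c(1+|x|)^{-s}$. The exponent cannot be lowered to $s=d$. Indeed, for the repulsive pure $n$-body potential with $p(\sigma)=\frac12(1+\diam\sigma)^{-(n-1)d}$, the coefficient of $z^n$ in $|\Lambda|^{-1}\log Z_\Lambda$ is $-(n!|\Lambda|)^{-1}\int_{\Lambda^n}p$, which tends to $-\infty$.

The third case contains, for $d=3$ and at every temperature, the Lennard-Jones pair potential together with any three-body term satisfying
\[
|\phi(\{x_1,x_2,x_3\})|\le c\prod_{i<j}(1+|x_i-x_j|)^{-3}.
\]
An example is the Axilrod--Teller term damped at short distances. Here $s=12>(N-1)d=6$. Summability holds because the product is at most $(1+r_1)^{-9/2}(1+r_2)^{-9/2}$, where $r_1,r_2$ are the two shortest sides of the triangle.

\section{Divergence for an integrable repulsive potential}

\subsection{Mayer coefficients of three-body potentials}

We now consider pure three-body potentials $\phi\ge0$ and write $g=1-e^{-\phi}$. For a symmetric translation invariant function of three points put
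\[
\|g\|_*=\sup|g|+\sup_{x,y}\int|g(x,y,w)|\,dw+\iint|g(0,y,w)|\,dy\,dw .
\]
The Mayer coefficients are $b_1=1$ and
\begin{equation}\label{mayer}
b_n(g)=\frac1{n!}\sum_{\mathcal G}\int\prod_{\{i,j,l\}\in\mathcal G}\bigl(-g(x_i,x_j,x_l)\bigr)\,dx_2\cdots dx_n,\qquad x_1=0,
\end{equation}
where $\mathcal G$ runs over the connected $3$-uniform hypergraphs on $\{1,\dots,n\}$.

Order the edges of $\mathcal G$ so that the first contains $1$ and each later one meets an earlier one. Integrating in the reverse order shows that each integral in \eqref{mayer} is a bounded multilinear form for $\|\cdot\|_*$. Thus $b_n$ is continuous in this norm. By dominated convergence, $b_n$ is the limit of the coefficient of $z^n$ in $|\Lambda|^{-1}\log Z_\Lambda$ along growing cubes.

Let $\mathcal X$ be the class of measurable, symmetric, Euclidean invariant functions $0\le g\le1$ that vanish on triples of diameter at most $1$ and on triples of sufficiently large diameter. Fix $g_0\in\mathcal X$ and let $\chi$ be the indicator of the closed unit ball. Denote by $c_n(t)$ the Mayer coefficients of the gas with three-body function $g_0$ and pair potential $t\chi(x-y)$. They are entire functions of $t$.

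\begin{proposition}\label{prop-unstable}
There are no $t_0>0$ and $A<\infty$ such that $|c_n(t)|\le A^n$ for all $n$ and all complex $|t|\le t_0$.
\end{proposition}

\begin{proof}
Let $H_t$ be the energy of this gas. Then
\[
c_n(t)=\frac1{n!}\int\sum_{\mathcal T}(-1)^{|\mathcal T|-1}(|\mathcal T|-1)!\prod_{I\in\mathcal T}e^{-H_t(x_I)}\,dx_2\cdots dx_n,
\]
where $\mathcal T$ runs over the partitions of $\{1,\dots,n\}$ and $x_1=0$. The interaction has a finite range $R$, so the integrand vanishes unless all $|x_i|\le nR$.

Let $n\ge2$ and $D=\binom n2$. The formula shows that $c_n(t)$ is a polynomial in $e^{-t}$ of degree at most $D$. Hence $e^{tD}c_n(t)=F_n(e^t)$ for a polynomial $F_n$. For imaginary $t$ all Boltzmann factors have modulus at most $1$. Therefore $|F_n|\le e^{O(n\log n)}$ on the unit circle, and hence in the unit disc.

The value $F_n(0)$ is the coefficient of $e^{-tD}$ in $c_n(t)$. It comes only from the partition with one block and from configurations of diameter at most $1$, on which $g_0$ vanishes. If $v$ is the volume of a ball of radius $1/2$, this gives
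\[
F_n(0)\ge v^{n-1}/n!=e^{-O(n\log n)}.
\]

Suppose that $t_0\le1$ and $A$ exist. For $t=-t_0/2+i\theta$ with $|\theta|\le t_0/2$ we have $|F_n(e^t)|\le A^ne^{-Dt_0/2}$. The mean value inequality for $\log|F_n|$ on the circle of radius $e^{-t_0/2}$ then yields
\[
-O(n\log n)\le O(n\log n)-\frac{t_0}{2\pi}\cdot\frac{t_0D}2 .
\]
This is false for large $n$.
\end{proof}

\subsection{Approximation by potentials of finite range}

A weak three-body potential of long range acts on each close pair like a pair potential proportional to the density. At negative density this pair potential is attractive, and Proposition~\ref{prop-unstable} applies. We now make this precise.

For $L\ge2$ let $h_L$ be the uniform probability density on $\{L\le|x|\le2L\}$, and put
\[
g^L(x_1,x_2,x_3)=\sum_{\{i,j\}}\chi(x_i-x_j)\,h_L\Bigl(x_l-\frac{x_i+x_j}2\Bigr).
\]
The sum is over the three pairs in $\{1,2,3\}$, and $l$ is the remaining index. The function $g^L$ has finite range and vanishes on triples of diameter at most $1$. Both $\|g^L\|_*$ and the sum \eqref{summable} for $g^L$ are bounded uniformly in $L$.

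\begin{proposition}\label{prop-kac}
For every $g_0\in\mathcal X$, $\nu_0>0$ and $A<\infty$ there are $n\ge1$, $\nu\in[0,\nu_0]$ and $L\ge2$ such that $|b_n(g_0+\nu g^L)|>A^n$.
\end{proposition}

\begin{proof}
Expand \eqref{mayer} for $g_0+\nu g^L$. In the resulting diagrams each edge is either a $g_0$-edge or a \emph{link}. A link consists of a pair $\{i,j\}$ and an apex $l$, and carries the factor $-\nu\chi h_L$. The $g_0$-edges and the pairs of the links divide the vertices into connected components, which we call \emph{clusters}. Where the integrand is non-zero, the diameters of the clusters are bounded independently of $L$.

Contract each cluster to a point. If there are $c$ clusters and $r$ links, we get a connected multigraph, so $r\ge c-1$. Choose a spanning tree and bound $h_L$ by $O(L^{-d})$ on all other links. This shows that the integral is $O(L^{-d(r-c+1)})$.

Hence only the \emph{tree diagrams}, those with $r=c-1$, survive as $L\to\infty$. For them we integrate out translations of the clusters, using $\int h_L=1$. The result is $(-\nu)^r$ times the product of the integrals of the separate clusters. In a tree diagram no triple can occur twice, so the corresponding restriction in \eqref{mayer} may be ignored. Thus
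\[
\bar b_n(\nu)=\lim_{L\to\infty}b_n(g_0+\nu g^L)
\]
exists and is a polynomial in $\nu$ of degree less than $n$. The formal series $\Pi(z,\nu)=\sum_n\bar b_n(\nu)z^n$ is the exponential generating function of the tree diagrams.

Let $X=z\,\partial_z\Pi=z+O(z^2)$ be the generating function of tree diagrams with a distinguished vertex. Let $Y$ be that of tree diagrams with one extra link that has no apex. This link carries only the factor $\chi$, and its pair takes part in forming the clusters. Cutting a distinguished link gives
\begin{equation}\label{cut}
\partial_\nu\Pi=-XY .
\end{equation}

Next consider the cluster of the distinguished vertex in a diagram counted by $X$. Each of its vertices is the apex of a set of links leading to diagrams counted by $Y$. This replaces $z$ by $ze^{-\nu Y}$. Each pair of its vertices carries a set of links leading to diagrams counted by $X$. Summing over the non-empty sets of such links gives the Mayer function $e^{-\nu X\chi}-1$. Therefore, as formal power series,
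\begin{equation}\label{root}
X=\sum_{n\ge1}n\,c_n(\nu X)\,\bigl(ze^{-\nu Y}\bigr)^n .
\end{equation}

Suppose now that $|\bar b_n(\nu)|\le A^n$ for all $n$ and all $\nu\in[0,\nu_0]$. By Bernstein's inequality, a polynomial of degree at most $n$ which is bounded by $1$ on $[0,\nu_0]$ is bounded by $c(\nu_0)^n$ on the complex unit disc. So $\Pi$ converges near $(0,0)$. Then $X/z$ converges and equals $1$ at $z=0$, and $Y$ converges by \eqref{cut}. The mapping
\[
(z,\nu)\mapsto(z',s)=\Bigl(ze^{-\nu Y},\ \nu\,\frac Xz\,e^{\nu Y}\Bigr)
\]
is holomorphic and tangent to the identity at the origin, so it is locally invertible. Note that $sz'=\nu X$.

Write $c_n(t)=\sum_jc_{n,j}t^j$. By \eqref{root}, the series
\[
\sum_{n\ge1,\ j\ge0}n\,c_{n,j}\,(z')^{n+j}s^j
\]
is the Taylor series of the holomorphic function $X$ in the coordinates $(z',s)$. Distinct pairs $(n,j)$ give distinct monomials, so $|c_{n,j}|\le A_1^{n+2j}$ for some $A_1$. It follows that $|c_n(t)|\le2A_1^n$ for $|t|\le(2A_1^2)^{-1}$. This contradicts Proposition~\ref{prop-unstable}.

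Hence $|\bar b_n(\nu)|>A^n$ for some $n$ and some $\nu\in[0,\nu_0]$. It remains to take $L$ large.
\end{proof}

\begin{theorem}\label{th-div}
For every $d\ge1$ and $\varepsilon>0$ there is a Euclidean invariant, summable, pure three-body potential $\phi\ge0$ with $\|\phi\|_*\le\varepsilon$ whose Mayer coefficients are finite and satisfy
\[
\limsup_{n\to\infty}|b_n|^{1/n}=\infty .
\]
Moreover, every disc centred at $0$ contains a zero of $Z_\Lambda$ for all sufficiently large cubes $\Lambda$.
\end{theorem}

\begin{proof}
We may assume $\varepsilon\le1$. Start from $g^{(0)}=0$. By Proposition~\ref{prop-kac} we can choose successively
\[
g^{(j)}=g^{(j-1)}+\nu_jg^{L_j}\in\mathcal X\quad\text{and}\quad n_j\quad\text{with}\quad|b_{n_j}(g^{(j)})|>j^{n_j},
\]
where $\nu_j\ge0$ is as small as we wish. Take the $\nu_j$ so small that $\sum_j\nu_j<\infty$, that $g=\lim_jg^{(j)}$ has $\|g\|_*\le\varepsilon/2$, and that all the strict inequalities persist for $g$. The last requirement can be met because each $b_n$ is continuous. Then $\phi=-\log(1-g)\le2g$ has the stated properties.

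Suppose that $Z_\Lambda$ had no zeros in $|z|<r$ along a sequence of growing cubes. Since $\phi\ge0$, we have $\operatorname{Re}\log Z_\Lambda(z)\le r|\Lambda|$ in this disc. By Carath\'eodory's inequality, the $n$th Taylor coefficient of $|\Lambda|^{-1}\log Z_\Lambda$ has modulus at most $2r^{1-n}$. In the limit $|b_n|\le2r^{1-n}$ for all $n$, which is a contradiction.
\end{proof}

This potential satisfies $(\mathrm A_1)$ and $(\mathrm B_2)$. So in Theorem~\ref{th-main} the two conditions cannot be allowed to hold with different values of $m$.

\end{document}
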